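# F-INITUDE: A CEILING ON THE PROTON LIFETIME IN FLIPPED SU(5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proton lifetimes in supersymmetric flipped $SU(5)$ are usually quoted for assumed values of the superheavy thresholds. It is shown that no such assumption is needed if the $SU(5)$ and $U(1)$ couplings meet above the superheavy masses. In the minimal model the $X$ boson mass then fills exactly the interval $M_G(M_{32}/M_G)^{10/7}\le M_X\le M_G$, whose ends are fixed by low-energy data and sparticle masses. The upper end gives $\tau(p\to\pi^+\bar\nu)\lesssim10^{36}$ y for TeV gauginos, whatever the fermion mixing. At two loops this ceiling survives the addition of any number of vector-like singlets and pentaplets, at any masses above the sparticles. The one-loop matching of the decay operator is also computed, and it raises the rate for all triplet masses.

## 1. UNIFICATION AND THE PROTON

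A unified theory relates the gauge couplings and makes the proton unstable. The same superheavy fields control both effects, so the measured couplings ought to say how long the proton lives. Flipped $SU(5)$ [1] is a good place to ask, since its missing partner mechanism suppresses $d=5$ decay and leaves $X$ boson exchange dominant. The present position is as follows.

(i) *Gauge Coupling Unification.* The $SU(3)$ and $SU(2)$ couplings meet at $M_{32}$, and the $SU(5)$ and $U(1)$ couplings meet at $M_{51}$. As reviewed by Nanopoulos [2], the condition $M_{51}\ge M_{32}$ lowers the predicted $\alpha_s(M_Z)$. Superheavy thresholds are added as a correction $\delta_{\rm heavy}$ of either sign. Its range comes from assuming that the colour triplets lie within a factor of three of $M_X$, and it rescales the lifetime by 0.4 to 10 [3]. These thresholds remain a leading uncertainty in later work [4].

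(ii) *Proton Decay.* Doršner, Fileviez Pérez and Rodrigo [5] found a lower bound on the lifetime by taking the triplets no heavier than $X$. The most complete analysis, by Ellis, Evans, Nagata, Nanopoulos and Olive [6], gives the full one-loop gauge matching conditions and leaves the $U(1)$ coupling free. There $M_X$ grows without limit as the triplet couplings decrease, so predictions are made for chosen values of those couplings. Upper bounds are known in other product-group models [7], but I know of no threshold-independent one in flipped $SU(5)$.

(iii) *Flavour.* With renormalizable Yukawa couplings, the rate for $p\to\pi^+\bar\nu$, summed over neutrinos, contains no mixing angle [8]. A bound on the strength of the decay operator is therefore a bound on a measurable lifetime.

*Can the superheavy masses be eliminated altogether?*

## 2. SUPERSYMMETRIC (SUSY) SCALES

Let $t_i=2\pi/\alpha_i$ and $a_i=\alpha_i/4\pi$, with $SU(5)$-normalized hypercharge. Gauge couplings will be run at two loops and matched at one loop in the $\overline{DR}$ scheme. The decay operator will be matched at tree level and run at one loop. This sums the large logarithms and leaves relative errors of order $a\approx0.003$ in the amplitude. The words "sharp" and "exactly" refer to this accuracy.

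Consider the combinations

$$D=5t_1-3t_2-2t_3,\qquad \Delta=t_2-t_3. \tag{1}$$

The first was used by Hisano, Murayama and Yanagida in ordinary $SU(5)$ [9]. Extrapolate the couplings of the Minimal Supersymmetric Standard Model (MSSM), which has $b_i=(\frac{33}{5},1,-3)$. Define $M_G$ and $M_{32}$ as the zeros of $D$ and $\Delta$. Near these scales,

$$D=36\ln\frac{M_G}{\mu},\qquad \Delta=4\ln\frac{M_{32}}{\mu},\qquad\text{and we set}\quad r\equiv\frac{M_G}{M_{32}}. \tag{2}$$

Neither scale depends on superheavy physics.

Pokorski, Rolbiecki, Ross and Sakurai [10] find at two loops, for $\alpha_s(M_Z)=0.1183$, that degenerate sparticles of mass $M_S=2.13$ TeV unify all three couplings at $M_G^*=1.26\times10^{16}$ GeV, with $\alpha^{-1}=25.5$.

Moving a sparticle to mass $m$ adds its $b_i$ times $\ln(m/M_S)$ to $t_i$. In $D$, the wino and gluino each have weight $-4$, the sfermions $\tilde Q,\tilde u^c,\tilde e^c$ have weights $-2,1,1$, and all other sparticles have weight zero. Hence

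$$M_G=M_G^*\left(\frac{M_S^2}{m_{\tilde w}m_{\tilde g}}\right)^{1/9}\sigma^{1/36},\qquad \sigma=\prod_{\rm gen}\frac{m_{\tilde u}m_{\tilde e}}{m_{\tilde Q}^2}. \tag{3}$$

The same counting for $D-9\Delta=36\ln r$ gives

$$r=\left(\frac{M_S}{T_S}\right)^{19/72},\qquad T_S^{19}=\frac{m_{\tilde w}^{32}\,m_{\tilde h}^{12}\,m_A^3}{m_{\tilde g}^{28}}\prod_{\rm gen}\frac{m_{\tilde Q}^7m_{\tilde L}^3}{m_{\tilde u}^5m_{\tilde d}^3m_{\tilde e}^2}. \tag{4}$$

Here $m_{\tilde h}$ is the Higgsino mass, and $T_S$ is the effective threshold of [10].

*What do these two scales fix in the flipped theory?*

## 3. FLIPPED SU(5) THRESHOLDS

The families are $F(\mathbf{10},1)$, $\bar f(\bar{\mathbf 5},-3)$ and $\ell^c(\mathbf 1,5)$. The $U(1)$ charge is in units of $1/\sqrt{40}$, and its coupling is $\alpha_X$. One Higgs pair $H(\mathbf{10},1)+\bar H$ has neutral vevs $v$, giving $M_X=g_5v$. The terms $\lambda_4HHh+\lambda_5\bar H\bar H\bar h$ produce two triplet pairs, with masses $M_1$ and $M_2$. I make three assumptions.

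- **(a)** The family Yukawa couplings are renormalizable, and $d=5$ operators are negligible.
- **(b)** Any further matter consists of vector-like singlets, pentaplets and decuplets other than $(\mathbf{10},1)$, with the usual charge quantization. It is heavier than the sparticles, and has no mixing or Yukawa couplings with the families. The minimal model has none.
- **(c)** The couplings remain perturbative, and $\alpha_X=\alpha_5$ at some scale $M_{51}$ no lower than any charged superheavy mass.

Assumption (c) is the consistency condition of [2,3], stated in terms of the actual masses.

The matching conditions [6] are

$$t_i(\mu)=t_i^{UV}(\mu)+\sum_\xi b_i^\xi\ln\frac{\mu}{m_\xi},\qquad t_{2,3}^{UV}=t_5,\quad t_1^{UV}=\frac{t_5+24t_X}{25}, \tag{5}$$

where $\xi$ runs over the heavy states. The $X$ supermultiplet, including the Higgs fields it absorbs, has $b_i=(-\frac25,-6,-4)$. The weights with which each state enters $D$ and $\Delta$ are listed in Table 1.

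**Table 1: Weights of the heavy states.**

| State | Allowed $Y$ | Weight $h_\xi$ in $D$ | Weight in $\Delta$ |
|---|---|---|---|
| $X$ multiplet | $1/6$ | $24$ | $-2$ |
| $(\mathbf 1,\mathbf 1)$ pair | $\mathbb Z$ | $6Y^2$ | $0$ |
| $(\mathbf 1,\mathbf 2)$ pair | $\frac12+\mathbb Z$ | $12Y^2-3$ | $1$ |
| $(\mathbf 3,\mathbf 1)$ pair | $-\frac13+\mathbb Z$ | $18Y^2-2$ | $-1$ |
| $(\mathbf 3,\mathbf 2)$ pair | $\frac16+\mathbb Z$ | $36Y^2-13$ | $1$ |

The Higgs triplets have $Y=-\frac13$ and so drop out of $D$. The only negative $h_\xi$ is the value $-12$ for a quark doublet with $Y=\frac16$. That state occurs only in $(\mathbf{10},1)$, which (b) excludes. Therefore the quantities

$$x=\ln\frac{M_{51}}{M_X},\qquad y_k=\ln\frac{M_{51}}{M_k},\qquad u=\sum_{\text{extra pairs}}h_\xi\ln\frac{M_{51}}{m_\xi}$$

are all non-negative.

Now set $\mu=M_{51}$ in Eq. (5), where the three $t_i^{UV}$ coincide. In this section only, take each extra $SU(5)$ multiplet to be degenerate, so that it drops out of $\Delta$. Then

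$$36\ln\frac{M_G}{M_{51}}=24x+u,\qquad 4\ln\frac{M_{32}}{M_{51}}=-2x-y_1-y_2. \tag{6}$$

Eliminating $M_{51}$ on the left gives

$$36\ln\frac{M_G}{M_X}=60x+u, \tag{7}$$

$$36\ln r=42x+9(y_1+y_2)+u. \tag{8}$$

Every term on the right is non-negative, and two results follow.

- *The inequality for $\alpha_s$ holds for all superheavy masses.*

Equation (8) requires $r\ge1$. For a given sparticle spectrum, $r$ decreases as $\alpha_s(M_Z)$ increases, and $r=1$ is threshold-free unification. No arrangement of superheavy masses can therefore raise $\alpha_s$ above its threshold-free prediction.

This differs from [3], where $\delta_{\rm heavy}$ can be positive. The coefficient $+4$ used there for the $X$ multiplet is the one for hypercharge $\frac56$. For hypercharge $\frac16$, the general formula in that paper gives $-28$, in agreement with Eq. (8).

- *The $X$ mass is confined to a sharp window.*

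We have $0\le60x+u\le\frac{10}{7}(42x+u)\le\frac{10}{7}\cdot36\ln r$. Inserting this in Eq. (7),

$$\boxed{\,M_G\,r^{-10/7}\le M_X\le M_G\,} \tag{9}$$

Every point of this interval occurs in the minimal model. Given $r\ge1$, choose any $x$ with $0\le x\le\frac67\ln r$, and put $y_1=y_2=2\ln r-\frac73x$. Equations (6) are then solved, with $M_X=M_Ge^{-5x/3}$. The required masses are realized by choosing $v$, $\lambda_4$ and $\lambda_5$, and Eq. (5) fixes the common coupling at $M_{51}$. Thus $r\ge1$ is sufficient for unification as well as necessary.

Equation (8) also bounds the triplets:

$$r^{-2}\le\frac{\sqrt{M_1M_2}}{M_X}\le r^{6/7}. \tag{10}$$

This replaces the factor of three assumed in [3].

Two-loop effects change the coefficients in Eq. (8) only by $O(a)$, so they cannot alter the signs. In the minimal model all the logarithms are thus bounded by $4\ln r$, and one-loop matching is self-consistent.

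Extra matter far below $M_X$ is a different case. Its two-loop effects raise the unification scale appreciably [11], and for such matter Eqs. (6)–(10) are only one-loop statements.

*Could light matter then make the proton live longer?*

## 4. THE FLIPPED CEILING (F-RAGILITY)

It cannot. Hisano, Kobayashi and Nagata [12] found that extra matter increases the decay rate at fixed $M_X$. Here the shift of $M_X$ must be included as well, and the extra multiplets may be split arbitrarily.

Exchange of $X$ generates the Kähler operator $(d^{c\dagger}Q)(u^{c\dagger}L)$. At a scale $\mu_0$ just above the sparticles, its coefficient is [12,13]

$$C=\frac{g_5^2}{M_X^2}\exp\int_{\mu_0}^{M_X}\left(\tfrac83a_3+3a_2+\tfrac{11}{15}a_1\right)d\ln\mu. \tag{11}$$

From now on, $t_i(\mu)$ are the couplings of the theory containing all states lighter than $\mu$. I neglect $y_b$ and $y_\tau$, whose effect on $C$ is at most about one per cent when they are below 0.2.

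The two-loop equations can be written in the form due to Novikov, Shifman, Vainshtein and Zakharov [14]:

$$\frac{d}{d\ln\mu}\Big[t_i+N_i\ln g_i^2+\sum_fT_i(f)\ln Z_f\Big]=-b_i,\qquad N_i=(0,2,3). \tag{12}$$

Here $T_i(f)$ is the Dynkin index. The gauge part of $d\ln Z_f/d\ln\mu$ is $4\sum_jC_j(f)a_j$, with $C_j(f)$ the Casimir.

Combine the three equations with weights $(5,-3,-2)$. By Table 1, the MSSM fields enter only through $-3\sum_{\rm gen}\ln(Z_Q^2/Z_{u^c}Z_{e^c})$. The top Yukawa coupling cancels in this ratio, since it renormalizes $u^c$ twice as strongly as $Q$, whether it acts through a doublet or a triplet. The $Z$ factors of an extra pair combine into its running mass. We obtain

$$\frac{d}{d\ln\mu}\left[D-6\ln g_2^2g_3^2\right]=-36+48a_3+54a_2-30a_1-\sum_{m_\xi<\mu}h_\xi\frac{d}{d\ln\mu}\ln\frac{\mu}{m_\xi(\mu)}. \tag{13}$$

In the MSSM this gives $dD/d\ln\mu=-36-30a_1+66a_2+12a_3$, as the standard two-loop matrix requires.

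Integrate Eq. (13) from $\mu_0$ to $M_X$. At the upper end, $g_2=g_3=g_5$ up to $O(a)$. With $\Lambda_0=\mu_0e^{D(\mu_0)/36}$, and a subscript 0 denoting values at $\mu_0$,

$$36\ln\frac{M_X}{\Lambda_0}=12\ln g_5^2-6\ln(g_2^2g_3^2)_0+\int_{\mu_0}^{M_X}(48a_3+54a_2-30a_1)\,d\ln\mu-P, \tag{14}$$

where

$$P=D(M_X)+\sum_{m_\xi<M_X}h_\xi\ln\frac{M_X}{m_\xi(M_X)}.$$

The sum in $P$ is non-negative by Table 1. So is $D(M_X)$, for the following reason. It equals $\frac{24}{5}(t_X-t_5)$ at $M_X$. Above $M_X$ this quantity decreases, with one-loop slope at most $-60$, and by (c) it reaches zero at $M_{51}$. Hence $P\ge0$.

Now use Eq. (14) to eliminate $M_X^{-2}$ from Eq. (11). The $SU(3)$ and $SU(2)$ integrals cancel, leaving

$$C=\frac{(g_2g_3)_0^{2/3}\,g_5^{2/3}}{\Lambda_0^2}\,\exp\left[\frac{12}{5}\int_{\mu_0}^{M_X}a_1\,d\ln\mu+\frac{P}{18}\right]. \tag{15}$$

The couplings that remain in Eqs. (11) and (15) are needed only at one loop. Let $\bar g_i(\mu)$ be the MSSM couplings with the same values at $\mu_0$. Chiral matter only increases the $b_i$, so $g_i(\mu)\ge\bar g_i(\mu)$, and in particular $g_5\ge\bar g_2(M_X)$. Equations (11) and (15) therefore give $C\ge A(M_X)$ and $C\ge B(M_X)$ respectively, where

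$$A(M)=\frac{\bar g_2^2(M)}{M^2}\exp\int_{\mu_0}^{M}\left(\tfrac83\bar a_3+3\bar a_2+\tfrac{11}{15}\bar a_1\right)d\ln\mu,$$

$$B(M)=\frac{(g_2g_3)_0^{2/3}\,\bar g_2^{2/3}(M)}{\Lambda_0^2}\exp\left[\frac{12}{5}\int_{\mu_0}^{M}\bar a_1\,d\ln\mu\right].$$

The function $A$ decreases with $M$, while $B$ increases because $b_2>0$. The larger of the two is thus never below their value at the crossing point. The equation $A=B$ is Eq. (14) for the MSSM with $P=0$. Its solution is the zero of $D$, namely $M_G$, up to $O(a)$. We conclude:

- *Under (a)–(c), the amplitude is never smaller than its minimal-model value at $M_X=M_G$:*

$$\boxed{\,C\ge A(M_G)\,} \tag{16}$$

Below $\mu_0$ all these theories coincide. Equation (16) is therefore a ceiling on the lifetime, independent of the number and masses of the heavy fields. For $r\ge1$ it is attained by the minimal model at $x=0$.

One may worry that loops of superheavy fields weaken the operator itself. This correction is known in ordinary $SU(5)$ [15], and I now compute it for the minimal flipped model. In the correction I set $g_X=g_5=g$ and $a=g^2/16\pi^2$, and neglect the superpotential couplings of the families.

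The one-loop Kähler potential in $\overline{DR}$ is [16]

$$K^{(1)}=\frac{{\rm Tr}\,\phi(M_V^2)}{16\pi^2}-\frac{{\rm Tr}\,\phi(\mathcal M^\dagger\mathcal M)}{32\pi^2},\qquad\phi(s)=s\left(\ln\frac{s}{\mu^2}-2\right). \tag{17}$$

Here $(M_V^2)_{ab}=g^2\Phi^\dagger\{T_a,T_b\}\Phi$, and $\mathcal M$ is the superpotential mass matrix. Write $\ell_j=\phi'(M_j^2)=\ln(M_j^2/\mu^2)-1$. Massless loops are scaleless, so they have $\ell=0$ in the matching.

The heavy neutral vector has $M_\chi^2=\frac52M_X^2$. Its generator $T_\chi$ has charges $(5,1,-3,1,-3)/\sqrt{40}$ on $(\nu^c,Q,d^c,u^c,L)$.

Let $T_x$ be the twelve $X$ generators, $\psi$ the matter fields, $J_x=\psi^\dagger T_x\psi$ and $\omega=\omega_xT_x$. At tree level,

$$\Phi^\dagger e^\omega\Phi\supset\tfrac14v^2\omega_x\omega_x+\omega_xJ_x,$$

whose extremum is $-J_xJ_x/v^2$. We evaluate Eq. (17) at the corresponding $D$-flat point $e^{\omega/2}\Phi$. Three terms contribute to the baryon-violating part.

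(i) *Diagonal vector masses.* These give $\Phi^\dagger e^{\omega/2}ze^{\omega/2}\Phi$, with $z=2a(\ell_XT_xT_x+\ell_\chi T_\chi^2)$. For the matter fields, $e^{\omega/2}ze^{\omega/2}=z+\frac12\{\omega,z\}+\dots$, which canonical normalization removes. For the Higgs fields, the $\omega^2$ term multiplies $v^2$ by $1+\frac12(z_{\nu^c}+z_Q)$. Since $T_xT_x$ equals $3$ on $\nu^c$ and $\frac32$ on $Q$,

$$\frac{\delta C}{C}=-a\left(\tfrac92\ell_X+\tfrac{13}{20}\ell_\chi\right).$$

(ii) *Vector mixing.* The entry joining $T_x$ to a Standard Model or $\chi$ generator $T_s$ is $\delta_{xs}=g^2\psi^\dagger\{T_x,T_s\}\psi$. Its Higgs part cancels between $H$ and $\bar H$. At second order it contributes

$$\frac{1}{16\pi^2}\sum_{x,s}\delta_{xs}^2\,\frac{\ell_X-\ell_s}{M_X^2-M_s^2}.$$

On our operator, the sum over each group of generators multiplies $J_xJ_x$ by $(T_Q-T_{d^{c\dagger}})\cdot(T_L-T_{u^{c\dagger}})$. This factor is $0$ for $SU(3)$, $-\frac34$ for $SU(2)$, $-\frac7{20}$ for hypercharge and $\frac1{10}$ for $\chi$. Thus

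$$\frac{\delta C}{C}=a\left(\tfrac{11}{10}\ell_X-\tfrac1{15}\ln\tfrac52\right).$$

(iii) *Triplets.* The background of $H$ is an $SU(5)$ rotation of a multiple of its vev. Six chiral fields therefore have squared mass $M_1^2H^\dagger H/v^2$. This multiplies the kinetic term of $H$ by $1-3a\ell_1M_1^2/M_X^2$, and similarly for $\bar H$. A complexified $T_\chi$ transformation equalizes the two factors, so $v^2$ is multiplied by their geometric mean.

Adding the three contributions, the coefficient at the matching scale is

$$C(\mu)=\frac{g_5^2}{M_X^2}\left\{1-a\left[\frac{81}{20}\ell_X+\frac{43}{60}\ln\frac52-\frac32\sum_{k=1,2}\frac{M_k^2}{M_X^2}\,\ell_k\right]\right\}. \tag{18}$$

As a check, the gauge running of the vev is $d\ln v^2/d\ln\mu=4a(3+\frac58)=\frac{29}2a$. Then $d\ln C/d\ln\mu=(-\frac{29}2+\frac{81}{10})a=-\frac{32}5a$. This equals $-(\frac83+3+\frac{11}{15})a$, the anomalous dimension in Eq. (11).

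Finally, set $\mu=M_X$ and use $\rho(\ln\rho-1)\ge-1$ for each $\rho=M_k^2/M_X^2$. The correction is at least $(\frac{21}{20}-\frac{43}{60}\ln\frac52)a\approx0.39a$. Hence:

- *The one-loop matching raises the amplitude for all triplet masses.*

At the ceiling, where $\rho\le1$, the increase lies between 0.1% and 1.1%.

## 5. FLIPPED PREDICTIONS (F-ORECASTS)

The rates and lattice matrix elements of Ellis et al. [8] give

$$\tau(p\to\pi^+\bar\nu)\simeq3.7\times10^{35}\left(\frac{M_X}{10^{16}\,{\rm GeV}}\right)^4\left(\frac{0.0378}{\alpha_5}\right)^2{\rm y}, \tag{19}$$

and $\tau(p\to e^+\pi^0)\simeq2.1\,\tau(p\to\pi^+\bar\nu)/|U_{\ell_{11}}|^2$, where $U_\ell$ is the lepton mixing matrix.

Tree-level $d=6$ triplet exchange cannot cancel the neutrino mode. The triplet in $h$ produces no light neutrinos. In the basis where the up-type Yukawa couplings are diagonal, $X$ exchange produces only the first neutrino flavour, while the triplet in $\bar h$ adds a multiple of

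$$w=(y_uV_{ud},\;y_cV_{cd},\;y_tV_{td}).$$

Minimizing over that multiple lowers the rate by at most the fraction $|w_1|^2/|w|^2<10^{-5}$.

Combining Eqs. (3), (16) and (19), the ceiling is

$$\tau(p\to\pi^+\bar\nu)\le\tau_G\simeq9\times10^{35}\left[\frac{(2.13\ {\rm TeV})^2}{m_{\tilde w}m_{\tilde g}}\right]^{4/9}\sigma^{1/9}\ {\rm y}. \tag{20}$$

In the minimal model, Eq. (9) shows that the lifetime covers precisely the range

$$\tau_G\left(\frac{T_S}{M_S}\right)^{95/63}\le\tau(p\to\pi^+\bar\nu)\le\tau_G. \tag{21}$$

Table 2 evaluates these formulae. I have held $\alpha_5$ and the short-distance factor at their reference values. This, together with the hadronic and input errors, makes the absolute lifetimes uncertain by several tens of per cent.

**Table 2: Allowed ranges in the minimal model, for degenerate sfermions.**

| $(m_{\tilde g},m_{\tilde w},m_{\tilde h},m_A)$ in TeV | $T_S$ in TeV | $r$ | $M_X/10^{16}$ GeV | $\tau(p\to\pi^+\bar\nu)/10^{35}$ y |
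|---|---|---|---|---|
| (2.5, 0.9, 0.5, 2) | 0.16 | 2.0 | 0.51–1.36 | 0.23–12 |
| (6, 2.2, 1.1, 3) | 0.34 | 1.6 | 0.56–1.12 | 0.34–5.4 |
| (15, 6, 5, 10) | 1.5 | 1.1 | 0.79–0.90 | 1.4–2.3 |
| all 2.13 | 2.13 | 1 | 1.26 | 8.7 |

Heavier gauginos *lower* the ceiling. It lies well below the lower bound of $2\times10^{37}$ y quoted in [5], which used a one-loop value of $M_{32}$ for weak-scale sparticles and did not impose (c).

The window closes at $T_S=M_S$, so unification in the minimal model requires $T_S\le2.13$ TeV. This limit moves by about 25% for a change of 0.0008 in $\alpha_s$ [10]. For degenerate sfermions and $m_{\tilde g}\le3m_{\tilde w}$, it implies

$$(m_{\tilde w}^4\,m_{\tilde h}^{12}\,m_A^3)^{1/19}\lesssim11\ {\rm TeV}.$$

The case for light sparticles made in [2] relied on $g_\mu-2$. This bound follows from unification alone.

The lower edge matters for Hyper-Kamiokande, whose reach in $p\to e^+\pi^0$ is about $10^{35}$ y. For $\tau_G\simeq9\times10^{35}$ y, a signal requires $T_S\lesssim0.3$ TeV.

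The observable region found in [6] has $\lambda_4\approx\lambda_5\approx0.5$, with $M_{1,2}=4\lambda_{4,5}v$. Taken at the matching scale, these values give $M_{1,2}/M_X\approx2.9$. By Eqs. (4) and (10), they are compatible with (c) in the minimal model only if $T_S\lesssim20$ GeV.

*Which theories escape the ceiling?*

## 6. F-INE PRINT

Each assumption marks a real way out. If the down-type Yukawa matrix is far from symmetric, contrary to (a), the tree-level $X$ amplitude can be rotated away [17].

If physics at $M_{51}$ leaves a mismatch $t_X-t_5=\eta$, contrary to (c), then $u$ is replaced by $u+\frac{24}{5}\eta$. The ceiling is multiplied by $e^{-8\eta/15}$, which is a factor of about 2.3 if $\alpha_X$ exceeds $\alpha_5$ by one per cent.

The exception in (b) matters for string models. Equation (6) gives $M_{51}\le M_G$, which agrees with the known need for extra decuplets to reach the string scale [18]. Suppose there are $n\le5$ extra $(\mathbf{10},1)$ pairs, whose quark doublets have masses $m_j$. Then $u\ge-12nx+12\sum_j\ln(m_j/M_X)$, and Eq. (7) gives, at one loop,

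$$M_X^3\le M_G^3\prod_{j=1}^n\frac{M_X}{m_j}. \tag{22}$$

The bound $M_X\le M_G$ thus persists if these doublets are no lighter than $X$.

For a single lighter pair and no other extra matter, Eq. (7) becomes $M_X^2M_G^3=M_{51}^4m_1$, again free of the triplet masses. At fixed $M_{51}$ the lifetime grows as $m_1^2$. For $M_{51}=4\times10^{17}$ GeV, $M_X$ exceeds $M_G$ when $m_1\gtrsim10^{10}$ GeV.

Of the terms of relative order $a$, only the operator matching of Eq. (18) has been computed here. Three-loop running, two-loop gauge matching and the two-loop running of the operator are not included.

Within these limits, flipped $SU(5)$ can be excluded by the absence of proton decay. The sparticle masses fix a longest lifetime, near $10^{36}$ y for TeV gauginos, and no choice of superheavy masses or fermion mixings can extend it.
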